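\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PYM}{\mathcal{PYM}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\title{Pseudo Yang-Mills fields of arbitrarily small energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study {\em pseudo Yang-Mills fields}, the critical points of
$\PYM(D)=\frac12\int_M\|\pi_H R^D\|^2\,\theta\wedge(d\theta)^n$ on a strictly pseudoconvex CR manifold. We show that they satisfy neither a monotonicity inequality nor a small energy estimate. For every $n\ge3$, a fixed trivial bundle over the standard sphere $S^{2n+1}$ carries smooth pseudo Yang-Mills fields whose energy tends to zero while the maximum of their curvature tends to infinity. The Heisenberg group carries a nonflat field whose energy in the ball of radius $r$ is $O(r^2)$, whereas monotonicity would force growth of order $r^{2n-2}$. The same phenomena occur for subelliptic harmonic maps when $n\ge2$. In contrast, the instability theorem of Simons does carry over: for $n\ge2$ every weakly stable pseudo Yang-Mills field on $S^{2n+1}$ is flat.
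\end{abstract}
\maketitle

\section{Introduction}

Gauge theory on strictly pseudoconvex CR manifolds goes back to H.~Urakawa, \cite{Ura1}, who studied Yang-Mills connections of the Webster metric. E.~Barletta, S.~Dragomir \& H.~Urakawa, \cite{BDU}, observed that the Fefferman metric leads to a different functional, which measures only the horizontal part of the curvature. They called its critical points {\em pseudo Yang-Mills fields}. These are the gauge theoretic counterpart of the subelliptic harmonic maps of J.~Jost \& C-J.~Xu, \cite{JX}. The first and second variations are computed in \cite{BDU}, and the problem is raised there of developing a theory on the model of J-P.~Bourguignon \& H.B.~Lawson, \cite{BL}, with subelliptic analysis in place of elliptic analysis.

The Riemannian theory rests on two a priori facts. Let $D$ be a smooth Yang-Mills field on a ball in $\R^d$, $d\ge5$. By a result of P.~Price, \cite{Pr}, the scaled energy $r^{4-d}\int_{B_r}\|R^D\|^2$ is nondecreasing in $r$. From this H.~Nakajima, \cite{Na}, obtained the small energy estimate
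\begin{equation}\label{e:eps}
\int_{B_1}\|R^D\|^2\le\epsilon\quad\Longrightarrow\quad
\sup_{B_{1/2}}\|R^D\|^2\le C\int_{B_1}\|R^D\|^2 ,
\end{equation}
on which the compactness theory of Yang-Mills fields is built (cf.\ \cite{Na}, \cite{Ti}). There are two well known consequences. A field on $\R^d$ with energy $o(r^{d-4})$ in $B_r$ is flat. Also, by (\ref{e:eps}) and the pointwise isolation theorem in \cite{BL}, a field of small energy on $S^d$ is flat. Harmonic maps behave in the same way (cf.\ R.~Schoen, \cite{Sc}).

On a CR manifold of dimension $2n+1$ the role of $d$ is played by the homogeneous dimension $2n+2$. Our main result is that {\em all four statements are false for pseudo Yang-Mills fields} when $n\ge3$ (Theorem \ref{t:1} and Corollary \ref{c:1}). They are false for subelliptic harmonic maps when $n\ge2$ (Theorem \ref{t:2}). The counterexamples are smooth and live on the two model spaces, the Heisenberg group and the standard sphere. Thus a compactness theory for these equations cannot be based on the energy in the Riemannian manner. On the other hand, the instability theorem of J.~Simons (cf.\ \cite{BL}, and \cite{HW} for recent Riemannian extensions) holds on CR spheres (Theorem \ref{t:3}).

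The mechanism is peculiar to contact geometry. On the Heisenberg group, with coordinates $(z,t)$, consider a gauge transformation that winds $m$ times along the Hopf circles of the spheres $|z|=r$ and oscillates with frequency $m$ in $t$. It is constant along the horizontal lifts of these circles precisely when $r=1$. Take two flat connections differing by such a transformation, and join them across a thin cylindrical wall. For large $m$ the wall is much cheaper near $r=1$ than at other radii of order one. It is therefore trapped, although scaling would make it collapse in Euclidean space.

We know of no earlier example of this kind. The regularity of subelliptic harmonic maps is studied in \cite{JX}, \cite{HS} and \cite{Wa}; our maps are smooth, and what fails for them is the uniform estimate. F.~Ferrari \& N.~Forcillo, \cite{FF}, showed that exact monotonicity may fail for a functional attached to the linear equation $\Delta_bf=0$. For that equation monotonicity up to a constant holds by interior estimates, so the failure found here is a nonlinear effect. A related difficulty is familiar for Hamiltonian stationary Lagrangian surfaces (cf.\ \cite{SW}). We borrow several methods: the reduction of equivariant problems to ordinary differential equations (\cite{Sm}, \cite{Ura2}, and \cite{AG} for the algebraic form of the reduction), the construction of local minimizers with a thin transition layer (\cite{KS}), and epiperimetric inequalities (\cite{Re}).

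Section 3 reduces the problem to a K\"ahler manifold and section 4 to a system of ordinary differential equations. In section 5 we find a local minimizer, and in section 6 we show that it defines a smooth field. Sections 7 and 8 prove Theorems \ref{t:2} and \ref{t:3}.

\section{Statement of main results}

Let $M$ be a strictly pseudoconvex CR manifold of CR dimension $n$, with contact form $\theta$. For a metric connection $D$ in a Hermitian vector bundle over $M$, let $\pi_HR^D$ be the restriction of its curvature to the Levi distribution, and set
\[ \PYM(D)=\frac12\int_M\|\pi_HR^D\|^2\,\theta\wedge(d\theta)^n . \]
A {\em pseudo Yang-Mills field} is a critical point of $\PYM$ with respect to compactly supported variations. We denote by $\mathbb H_n$ the Heisenberg group and by $B_r\subset\mathbb H_n$ the Carnot-Carath\'eodory ball of radius $r$ about the origin. Integrals over $M$ are taken with respect to $\theta\wedge(d\theta)^n$.

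\begin{theorem}\label{t:1}
Let $n\ge3$. There are an integer $N$ and constants $c,C>0$ with the following properties.

{\rm i)} The trivial Hermitian bundle of rank $N$ over $\mathbb H_n$ carries a smooth pseudo Yang-Mills field $D$ such that $\pi_HR^D\not\equiv0$ and
\[ \int_{B_r}\|\pi_HR^D\|^2\le Cr^2,\qquad r>0 . \]

{\rm ii)} For every sufficiently large integer $\ell$, the trivial Hermitian bundle of rank $N$ over the standard sphere $S^{2n+1}$ carries a smooth pseudo Yang-Mills field $D_\ell$ such that
\[ c\,\ell^{2-n}\le\PYM(D_\ell)\le C\,\ell^{2-n},\qquad
\max\|\pi_HR^{D_\ell}\|\ge c\,\ell . \]
\end{theorem}

Part ii) says that there is no energy gap above the flat connection. To state the local consequence, let
\[ \Theta_D(r)=r^{2-2n}\int_{B_r}\|\pi_HR^D\|^2 \]
be the scale invariant energy.

\begin{corollary}\label{c:1}
Let $n\ge3$. There are smooth pseudo Yang-Mills fields $D_k$ in a fixed bundle over $\mathbb H_n$, radii $r_k\to0$, and $c>0$, such that
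\[ \Theta_{D_k}(1)\to0,\qquad \Theta_{D_k}(r_k)\ge c,\qquad
\sup_{B_{r_k}}\|\pi_HR^{D_k}\|\ge c\,r_k^{-2}. \]
In particular there is no inequality $\Theta_D(r)\le C\,\Theta_D(1)$, $r\le1$, and the analog of $(\ref{e:eps})$ fails for all $\epsilon$ and $C$.
\end{corollary}

A {\em subelliptic harmonic map} is a critical point of $\frac12\int_M\|\pi_H\,df\|^2$. Here the scale invariant energy is $r^{-2n}\int_{B_r}\|\pi_H\,df\|^2$.

\begin{theorem}\label{t:2}
Let $n\ge2$. There are an integer $N$ and constants $c,C>0$ with the following properties.

{\rm i)} There is a nonconstant smooth subelliptic harmonic map $f:\mathbb H_n\to S^N$ with $\int_{B_r}\|\pi_H\,df\|^2\le Cr^2$ for all $r>0$.

{\rm ii)} For every sufficiently large integer $\ell$ there is a smooth subelliptic harmonic map $f_\ell:S^{2n+1}\to S^N$ with
\[ \int_{S^{2n+1}}\|\pi_H\,df_\ell\|^2\le C\ell^{1-n},\qquad
\max\|\pi_H\,df_\ell\|^2\ge c\,\ell . \]

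Consequently the monotonicity inequality and the small energy estimate fail for smooth subelliptic harmonic maps from $\mathbb H_n$.
\end{theorem}

A pseudo Yang-Mills field is {\em weakly stable} if the second variation of $\PYM$ is nonnegative along every smooth family of metric connections through it.

\begin{theorem}\label{t:3}
Let $n\ge2$. Every weakly stable pseudo Yang-Mills field on the standard sphere $S^{2n+1}$ is flat.
\end{theorem}

The integer $N$ given by our proofs is large. We do not settle the borderline cases $n=2$ for fields and $n=1$ for maps, where quadratic growth is exactly the scale invariant rate.

\section{CR and pseudohermitian geometry}

\subsection{The model spaces}
Let $T$ be the characteristic direction of $d\theta$. We identify forms on the Levi distribution with forms annihilated by $i_T$. The Euler-Lagrange equation of $\PYM$ is (cf.\ \cite{BDU}, section 6)
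\begin{equation}\label{e:pym}
\delta^D\pi_HR^D=0 .
\end{equation}
From now on $M$ is $\mathbb H_n=\C^n\times\R$, with $\theta=dt+{\rm Im}\sum\bar z_j\,dz_j$, or $S^{2n+1}\subset\C^n\times\C$, with its standard contact form. The quotient of $M$ by the flow of $T$ is $Y=\C^n$ or $Y=\C P^n$. Let $\pi:M\to Y$ be the projection. Up to constant factors, the Levi form and $d\theta$ are the pullbacks of the standard metric of $Y$ and of its K\"ahler form.

We treat both cases at once. On $S^{2n-1}$ choose a local unitary frame $e_0,\dots,e_{n-1}$ of $\C^n$, with $e_0$ the position vector. Greek indices run from $1$ to $n-1$ and are summed when repeated. Write
\[ de_0=i\sigma e_0+\eta^\alpha e_\alpha,\qquad
de_\beta=-\bar\eta^\beta e_0+\gamma_{\alpha\beta}e_\alpha . \]
Then
\begin{equation}\label{e:str}
\begin{gathered}
d\sigma=i\,\eta^\alpha\wedge\bar\eta^\alpha,\qquad
d\eta^\alpha+\gamma_{\alpha\beta}\wedge\eta^\beta=i\sigma\wedge\eta^\alpha,\\
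d\gamma_{\alpha\beta}+\gamma_{\alpha\delta}\wedge\gamma_{\delta\beta}=\eta^\alpha\wedge\bar\eta^\beta .
\end{gathered}
\end{equation}
For $\lambda\ge0$ put $\nu=1-\lambda e^{2s}$ and $s_\lambda=-\frac12\log\lambda$, with $s_0=+\infty$. On $Y^\circ=(-\infty,s_\lambda)\times S^{2n-1}$ consider the K\"ahler metric and form
\[ g_\lambda=e^{2s}\big(\nu^{-1}ds^2+\nu\sigma^2+\eta^\alpha\bar\eta^\alpha\big),\qquad
\omega=e^{2s}(ds\wedge\sigma+\omega'),\quad \omega'=\tfrac12d\sigma . \]
If $\lambda=0$ this is $\C^n$ minus the origin $o$, with $e^s=|z|$. If $\lambda>0$ then $\lambda g_\lambda$ is the Fubini-Study metric on $\C P^n$ minus a point $o$ and the hyperplane $\Sigma$ opposite to it, and $\lambda e^{2s}=\sin^2{\rm dist}(o,\cdot)$.

Near $\Sigma$ we shall use the variable $\tau$ given by $d\tau=ds/\nu$. As $s\to s_\lambda$ we have $\tau\to\infty$, both $\nu$ and $s_\lambda-s$ are comparable to $e^{-2\tau}$, and the distance to $\Sigma$ is comparable to $e^{-\tau}$.

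\subsection{Fields invariant under the characteristic flow}
Let $A$ be a metric connection over $Y$ with curvature $F$. Let $F^0$ be the component of $F$ orthogonal to $\omega$. The Euler-Lagrange equation of $\int_Y|F^0|^2$ is
\begin{equation}\label{e:red}
\delta^AF^0=0 .
\end{equation}

\begin{lemma}\label{l:lift}
If $A$ is a smooth solution to $(\ref{e:red})$, there is a pseudo Yang-Mills field $D$ on $M$ with $\pi_HR^D=\pi^*F^0$.
\end{lemma}

{\em Proof}. Let $\Phi$ be the skew endomorphism such that $\pi^*F+\Phi\,d\theta=\pi^*F^0$, and set $D=\pi^*A+\Phi\,\theta$. Then $\pi_HR^D=\pi^*F^0$. A variation $\varphi+\psi\,\theta$, with $i_T\varphi=0$, changes $\pi_HR^D$ to first order by $\pi_Hd^{\pi^*A}\varphi+\psi\,d\theta$. The second term is pointwise orthogonal to $\pi^*F^0$. Since $\pi$ is a Riemannian submersion with geodesic fibres, the first term contributes a constant multiple of $\int_M\langle\pi^*\delta^AF^0,\varphi\rangle=0$. Q.e.d.

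\begin{lemma}\label{l:reg}
Let $n\ge3$ and let $Z\subset Y$ be a union of finitely many closed submanifolds of real codimension at least two. Let $A$ be a metric connection of class $W^{1,p}_{loc}$, $p>n$, which is a smooth solution to $(\ref{e:red})$ off $Z$. Then $A$ is gauge equivalent to a smooth solution on $Y$.
\end{lemma}

{\em Proof}. We have $F\in L^p_{loc}$. The gradients of the usual cut-off functions around $Z$ tend to zero in $L^{p/(p-1)}_{loc}$, because $p/(p-1)<2$. Hence $A$ is a weak solution on $Y$.

As $p>\frac12\dim_\R Y$, a theorem of K.~Uhlenbeck (\cite{Uh}, Theorem 1.3) gives near each point a $W^{2,p}$ gauge in which $A\in W^{1,p}$ and $\delta A=0$. In this gauge $\delta(dA)^0+d\delta A$ is a linear combination, with smooth coefficients, of terms $A\cdot\nabla A$, $A\cdot A$ and $A\cdot A\cdot A$. The operator $\delta(d\,\cdot)^0+d\delta$ is elliptic, since no nonzero decomposable $2$-form is a multiple of $\omega$.

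If $p<2n$, the nonlinear terms lie in $L^q$ with $1/q=2/p-1/(2n)$. Thus $A\in W^{2,q}\subset W^{1,p_1}$ locally, where $1/p_1=2/p-1/n<1/p$. After finitely many steps $A\in W^{1,p}$ with $p>2n$, and then $A$ is smooth. Gauge transformations between smooth connections are smooth, so these local gauges define a smooth bundle and a smooth connection. Q.e.d.

\section{Symmetric connections}

In sections 4 to 6 we assume $n\ge3$. Let $V={\rm Sym}^m\C^n$, regarded as a {\em real} Euclidean space. We look for connections with structure group $O(V)$, and use the norm $|S|^2=\frac12{\rm trace}_\R(S^TS)$ on ${\bf so}(V)$.

Let $\F_j$ be the space of homogeneous polynomials of degree $j$ in $n-1$ variables. Let $c_\alpha^*$ and $c_\alpha$ be multiplication by, and differentiation in, the $\alpha$-th variable, and use the inner product for which they are adjoint. The moving frame identifies $V$ with $\F_0\oplus\cdots\oplus\F_m$, by
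\[ f\in\F_j\ \longmapsto\ e_0^{m-j}f(e_1,\dots,e_{n-1})/\sqrt{(m-j)!}\,. \]
Set
\[ d_j=\dim_\C\F_j=\binom{j+n-2}{n-2},\qquad \mu_j=4(j+n-1)d_j . \]
Let $\kappa\in O(V)$ be complex conjugation on $\F_0=\C$ and the identity on the other summands.

Take real functions $X_0,\dots,X_m$, $a_1,\dots,a_{m-1}$, $u$, $v$ of $s$, and put $a_m=0$. Let $X$ act on $\F_j$ by $X_j$. Let $\mathbf a$ act on $\F_j$ by $a_j$ for $j\ge1$, and on $\F_0$ by $u+v\kappa$. Consider the connection in $Y^\circ\times V$ whose form in the moving frame is
\begin{equation}\label{e:ans}
A=\gamma_{\alpha\beta}\,c_\alpha^*c_\beta+i\sigma X+\Psi-\Psi^T,\qquad
\Psi=\eta^\alpha c_\alpha^*\,\mathbf a .
\end{equation}
The trivial connection $d$ is given by $X_j=m-j$, $a_j=\sqrt{m-j}$, $u=\sqrt m$, $v=0$. Conjugation by $\kappa$ is a gauge transformation over $Y^\circ$, acting by
\begin{equation}\label{e:kappa}
(X_0,u,v)\longmapsto(-X_0,v,u).
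\end{equation}

\begin{lemma}\label{l:sym}
A connection $(\ref{e:ans})$ solves $(\ref{e:red})$ on $Y^\circ$ if it is critical for $\int|F^0|^2$ with respect to compactly supported variations of the functions $X_j,a_j,u,v$.
\end{lemma}

{\em Proof}. Let $\mathcal G$ be the group generated by $U(n)$ and complex conjugation. It acts on $Y^\circ\times V$ and preserves $g_\lambda$, the line spanned by $\omega$, and the connections (\ref{e:ans}). So $\delta^AF^0$ is $\mathcal G$-invariant. It suffices to show that every invariant ${\bf so}(V)$-valued $1$-form is a variation of (\ref{e:ans}).

The stabilizer of a point is generated by $U(n-1)$ and conjugation, and the tangent space is $\R^2\oplus\C^{n-1}$. We have ${\bf so}(V)={\bf u}(V)\oplus\Lambda^2_\C V$, and the centre of $U(n-1)$ acts on $\F_j$ with weight $j$. The $U(n-1)$-invariant elements of ${\bf so}(V)$ are thus the imaginary scalars on the $\F_j$. The representation $\C^{n-1}$ occurs once in each ${\rm Hom}(\F_j,\F_{j+1})$, by Pieri's rule, once in $\Lambda^2V$, as $\F_0\wedge\F_1$, and nowhere else. Finally, invariance under conjugation kills the $ds$-component and makes the coefficients of these copies of $\C^{n-1}$ real. Q.e.d.

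\medskip
We introduce the notation
\begin{gather*}
h=m(1-e^{2s}),\qquad X_j=h-j+x_j,\\
p_0=u^2+v^2-m,\qquad p_j=a_j^2-(m-j)\quad(1\le j\le m),\\
q_j=p_j+\frac j{n-1}(p_j-p_{j-1}) .
\end{gather*}
Note that $p_m=0$ and $q_0=p_0$. The configuration $x=p=v=0$, with $u,a_j\ge0$, is the connection
\[ A_1=d-ime^{2s}\sigma . \]
Its curvature is $-2im\,\omega$, so that $F^0=0$. A dot denotes $d/ds$.

\begin{lemma}\label{l:lag}
For a connection $(\ref{e:ans})$, the integral $\int|F^0|^2\,d{\rm vol}(g_\lambda)$ equals ${\rm vol}(S^{2n-1})\,\E$, where
\[ \E=\int_{-\infty}^{s_\lambda}e^{(2n-4)s}\Lag\,ds,\qquad
\Lag=\nu K+\nu^{-1}U+P+P_0+\frac{n-1}n\sum_{j=0}^md_jG_j^2, \]
and
\begin{align*}
K&=\mu_0(\dot u^2+\dot v^2)+\sum_{j=1}^{m-1}\mu_j\dot a_j^2,\\
U&=\mu_0u^2(h+x_1-X_0)^2+\mu_0v^2(h+x_1+X_0)^2+\sum_{j=1}^{m-1}\mu_ja_j^2(x_{j+1}-x_j)^2,\\
P&=\frac{n-2}{n-1}\sum_{j=1}^mj\mu_j(p_j-p_{j-1})^2,\qquad P_0=16(n-1)(n-2)u^2v^2,\\
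G_j&=\dot x_j-2x_j+2q_j\quad(j\ge1),\\
G_0&=\dot X_0-2X_0+2(u^2-v^2)=\dot x_0-2x_0+2q_0-4v^2 .
\end{align*}
\end{lemma}

{\em Proof}. We use (\ref{e:str}), $[c_\alpha,c_\beta^*]=\delta_{\alpha\beta}$ and $\Psi\wedge\Psi=0$. The curvature $dA+A\wedge A$ is the sum of the following mutually orthogonal terms.

a) The term $ds\wedge(\dot\Psi-\dot\Psi^T)$.

b) The term $\sigma\wedge(\hat\Psi-\hat\Psi^T)$, where $\hat\Psi$ is obtained from $i\Psi$ by multiplying $a_j$, $u$, $v$ by $1+X_{j+1}-X_j$, $1+X_1-X_0$, $1+X_1+X_0$, respectively.

c) On each $\F_j$, $j\ge1$, the term
\[ (p_j-p_{j-1})\,\eta^\alpha\wedge\bar\eta^\beta\Big(c_\alpha^*c_\beta-\frac j{n-1}\delta_{\alpha\beta}\Big). \]

d) On $\F_1$, the antilinear term $-2uv\,\eta^\alpha\wedge\eta^\beta\,c_\alpha^*\kappa c_\beta$.

e) On each $\F_j$, the scalar term $i(\dot X_j\,ds\wedge\sigma-2b_j\,\omega')$, where
\[ b_0=u^2-v^2-X_0,\qquad b_j=a_j^2-X_j+\frac j{n-1}(p_j-p_{j-1})\quad(j\ge1). \]

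To see c) to e), note that for $j\ge1$ the complex linear part of $-\Psi\wedge\Psi^T-\Psi^T\wedge\Psi$ on $\F_j$ is
\[ (a_j^2-a_{j-1}^2)\,\eta^\alpha\wedge\bar\eta^\beta c_\alpha^*c_\beta+a_j^2\,\eta^\alpha\wedge\bar\eta^\alpha , \]
with $a_0^2=u^2+v^2$. The term d) comes from $(u+v\kappa)^2=a_0^2+2uv\kappa$. On $\F_0$ one uses $(u+v\kappa)\,i\,(u+v\kappa)=i(u^2-v^2)$.

We compute norms in the metric $e^{-2s}g_\lambda$, in which $|\eta^\alpha|^2=2$. On $\F_j$,
\[ c_\alpha c_\alpha^*=j+n-1,\qquad c_\alpha^*c_\beta c_\beta^*c_\alpha=j(j+n-2). \]
Hence the squared norms of a), b), c), d) are $\nu K$, $\nu^{-1}U$, $P$, $P_0$. These terms are orthogonal to $\omega$. The component of $\xi_1\,ds\wedge\sigma+\xi_2\,\omega'$ orthogonal to $\omega$ has squared norm $\frac{n-1}n(\xi_1-\xi_2)^2$, and $\dot X_j+2b_j=G_j$. This gives the last term of $\Lag$. The weight $e^{(2n-4)s}$ comes from the conformal factor. Q.e.d.

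\medskip
The next estimates are uniform in $m$. Until $m$ is fixed in section 6, the constants $c,C,C_0,\dots$ depend on $n$ alone.

\begin{lemma}\label{l:ineq}
We have
\begin{gather}
\sum_{j=0}^md_jq_j^2=\frac P{4(n-1)(n-2)},\label{e:q}\\
\sum_{j=0}^{m-1}\mu_j\frac{p_j^2}{m-j}\le\frac{n-1}{n(n-2)}\,P,\label{e:hardy}\\
|p_j|\le C\,\frac{m-j}m\,P^{1/2}.\label{e:sup}
\end{gather}
\end{lemma}

{\em Proof}. Since $(n-1)q_j=(j+n-1)p_j-jp_{j-1}$,
\[ (n-1)^2q_j^2-j(j+n-1)(p_j-p_{j-1})^2=(n-1)\{(j+n-1)p_j^2-jp_{j-1}^2\}. \]
Multiply by $d_j$ and sum over $j$. As $jd_j=(j+n-2)d_{j-1}$ and $p_m=0$, the right hand side telescopes to zero. This proves (\ref{e:q}).

By the Cauchy-Schwarz inequality,
\[ (p_j-p_{j-1})^2\ge\frac{p_{j-1}^2}{m-j+1}-\frac{p_j^2}{m-j}, \]
where the last term is omitted for $j=m$. Multiply by $j\mu_j$, sum, and use $(j+1)\mu_{j+1}-j\mu_j=n\mu_j$. This proves (\ref{e:hardy}).

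Finally, $j\mu_j\ge cj^3$ because $n\ge3$. Hence $p_j^2\le CP\sum_{i=j+1}^mi^{-3}$. The sum is at most $C$ for $j\le m/2$, and at most $C(m-j)m^{-3}$ for $j>m/2$. This gives (\ref{e:sup}). Q.e.d.

\section{The trapped minimizer}

Let $m$ be large and $0\le\lambda\le1/m$. Then $s_\lambda>2$, and $\nu=1+O(1/m)$ for $s\le2$. Let $\mathcal C$ be the set of configurations $(X_j,a_j,u,v)$ of class $H^1_{loc}(-\infty,s_\lambda)$, with $\E<\infty$, which satisfy the following conditions:
\begin{gather}
e^{-2s}x_j\to0\quad\hbox{as }s\to s_\lambda,\qquad 1\le j\le m,\label{e:bc1}\\
X_0+h\to0\quad\hbox{as }s\to s_\lambda,\qquad\hbox{in case }\lambda>0,\label{e:bc2}\\
X_0(-1)\ge0,\qquad X_0(1)\ge0 .\label{e:con}
\end{gather}
Since $h$ changes sign at $s=0$, condition (\ref{e:con}) excludes both $A_1$ and $\kappa A_1\kappa$. We shall see that it is not saturated by the minimizer.

\begin{proposition}\label{p:min}
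For $m$ large and $0\le\lambda\le1/m$, the minimum of $\E$ on $\mathcal C$ is attained at a smooth solution to the Euler-Lagrange equations with $a_j,u,v\ge0$. It satisfies
\[ \E\le C_0m^{3/2},\qquad \int_{-2}^2\Lag\,ds\ge c(m)>0, \]
where $c(m)$ does not depend on $\lambda$.
\end{proposition}

{\em Proof}. {\em Step 1: a test configuration}. Let $\chi(s)$ be $0$ for $s\le-m^{-1/2}$, be $\pi/2$ for $s\ge m^{-1/2}$, and be linear in between. Take $a_j=\sqrt{m-j}$ and $x_j=0$ for $j\ge1$, and
\[ u=\sqrt m\cos\chi,\qquad v=\sqrt m\sin\chi,\qquad X_0=h\cos2\chi . \]
This configuration belongs to $\mathcal C$. It equals $A_1$ to the left of the layer $|s|\le m^{-1/2}$ and $\kappa A_1\kappa$ to the right, so $\Lag=0$ outside the layer. Inside the layer $|h|\le C\sqrt m$, hence $\Lag\le Cm^2$. Thus $\E\le C_0m^{3/2}$.

{\em Step 2: the trap}. Consider any element of $\mathcal C$ with $\E\le C_0m^{3/2}$. For $j\ge1$,
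\[ \frac d{ds}(e^{-2s}x_j)=e^{-2s}(G_j-2q_j). \]
By (\ref{e:bc1}), (\ref{e:q}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{e:xj}
|x_j(s)|\le Cm^{3/4}e^{2s}\Big(\int_s^{s_\lambda}e^{-2ns'}ds'\Big)^{1/2}.
\end{equation}
Let $I=\{s\in[-2,2]:\Lag(s)\le m^{7/4}\}$. Its complement in $[-2,2]$ has measure at most $Cm^{-1/4}$. On $I$ we have $u^2+v^2\ge m/2$, by (\ref{e:sup}). Moreover
\[ U\ge\mu_0(u^2+v^2)\big(|X_0|-|h+x_1|\big)^2 . \]
Together with (\ref{e:xj}), this gives $\big||X_0|-|h|\big|\le Cm^{3/4}$ on $I$. Next,
\begin{equation}\label{e:X0}
\frac d{ds}(e^{-2s}X_0)=e^{-2s}(G_0-2u^2+2v^2),\qquad |u^2-v^2|\le m+|p_0| .
\end{equation}
So $X_0$ has norm at most $Cm$ in $H^1(-2,2)$, and
\begin{equation}\label{e:hol}
|X_0(s)-X_0(s')|\le Cm\,|s-s'|^{1/2},\qquad s,s'\in[-2,2].
\end{equation}
Every point of $[-2,2]$ is within $Cm^{-1/4}$ of $I$. Hence $\big||X_0|-|h|\big|\le Cm^{7/8}$ on $[-2,2]$. By (\ref{e:con}) we conclude that, for $m$ large,
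\begin{equation}\label{e:strict}
X_0(\pm1)\ge cm .
\end{equation}

{\em Step 3: existence}. A minimizing sequence with $\E\le C_0m^{3/2}$ is bounded in $H^1_{loc}$. For $a_j,u,v$ this follows from the terms $K$ and $P$. For the $X_j$ it follows from Step 2 and the terms $G_j$. A subsequence converges weakly in $H^1_{loc}$ and locally uniformly.

The limit satisfies (\ref{e:con}). It satisfies (\ref{e:bc1}) by (\ref{e:xj}). It satisfies (\ref{e:bc2}) because, for $\lambda>0$, (\ref{e:X0}) bounds $X_0$ in $H^1(0,s_\lambda)$. As $\Lag$ is nonnegative and convex in the derivatives, the limit is a minimizer.

Replacing $a_j,u,v$ by their absolute values does not change $\E$, so we may take them nonnegative. By (\ref{e:strict}), all small compactly supported variations are admissible. So the minimizer solves the Euler-Lagrange equations. It is smooth, since $\Lag$ is a quadratic polynomial in the derivatives with positive definite leading part.

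{\em Step 4: the lower bound}. Suppose that $u>v$ on $[-2,2]$. Then $u^2\ge m/4$ on $I$, so the first term of $U$ gives $|X_0-h|\le Cm^{3/4}$ on $I$. By (\ref{e:hol}), $X_0(1)=h(1)+O(m^{7/8})<0$, a contradiction. Similarly, $v>u$ on $[-2,2]$ would give $X_0(-1)<0$. So $u=v$ somewhere in $[-2,2]$.

For fixed $m$, the integral $\int_{-2}^2(\dot u^2+\dot v^2+p_0^2+u^2v^2)\,ds$ has a positive lower bound on such pairs. Otherwise a limit would give constants with $u=v$, $uv=0$ and $u^2+v^2=m$. Q.e.d.

\section{Extension across the singular orbits}

\subsection{The origin}
The weight $e^{(2n-4)s}$ makes singularities at $o$ cheap, so finiteness of $\E$ does not exclude them. We exclude them by an epiperimetric inequality that is uniform in $m$. For the minimizer of Proposition \ref{p:min}, set
\[ \mathbf e(S)=\int_{-\infty}^Se^{(2n-4)(s-S)}\Lag(s)\,ds . \]

\begin{lemma}\label{l:epi}
Let $m$ be large and $S\le-1$. If $\Lag(S)\le m^{7/4}$, then $\Lag(S)\ge(2n-\frac72)\,\mathbf e(S)$.
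\end{lemma}

{\em Proof}. Quantities without a tilde are evaluated at $S$, and $o(1)$ tends to zero as $m\to\infty$, uniformly in $S$ and $\lambda$. We replace the minimizer on $(-\infty,S]$ by a competitor with the same values at $S$. This does not affect (\ref{e:bc1})-(\ref{e:con}), so $\mathbf e(S)$ is at most the corresponding integral for the competitor.

Since (\ref{e:kappa}) preserves $\Lag$, it is enough to construct the competitor when $v\le u$. By (\ref{e:sup}), $|p_j|\le Cm^{-1/8}(m-j)$. Hence $u^2\ge m/4$, and the term $P_0$ gives $v^2\le Cm^{3/4}$. With $\Gamma=2h+x_0+x_1$, the terms $P_0$ and $U$ give
\begin{equation}\label{e:v}
v^2(m+\Gamma^2)\le C\Lag .
\end{equation}
For $s=S+\xi$, $\xi\le0$, define
\begin{gather*}
\tilde p_j=e^{2\xi}p_j,\qquad \tilde x_j=e^{2\xi}x_j\quad(0\le j\le m),\qquad
\tilde v=e^{\sqrt m\,\xi}v,\\
\tilde a_j=(m-j+\tilde p_j)^{1/2},\qquad \tilde u=(m+\tilde p_0-\tilde v^2)^{1/2}.
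\end{gather*}
Then $\tilde a_j^2=(1+o(1))(m-j)$ and $\tilde u^2=(1+o(1))m$, and likewise for $a_j^2$ and $u^2$. Also
\[ \dot{\tilde a}_j=\frac{\tilde p_j}{\tilde a_j},\qquad
\dot{\tilde u}=\frac{\tilde p_0-\sqrt m\,\tilde v^2}{\tilde u},\qquad
\tilde G_j=2e^{2\xi}q_j-4\tilde v^2\delta_{j0}, \]
and $\tilde\Gamma=2m(1-e^{2\xi})+e^{2\xi}\Gamma$, so that $|\tilde\Gamma|\le4m|\xi|+|\Gamma|$.

In $\dot{\tilde u}^2$ and $\tilde G_0^2$ we split off the terms containing $\tilde v$ by means of $(y+y')^2\le(1+m^{-1/4})y^2+(1+m^{1/4})y'^2$. Using (\ref{e:hardy}) for the kinetic term and (\ref{e:q}) for the terms $\tilde G_j$, we obtain
\begin{align*}
\tilde\Lag\le{}&(1+o(1))\,e^{4\xi}\Big\{U+P+\frac{n-1}{n(n-2)}P+\frac1{n(n-2)}P\Big\}\\
&+Cm^{1/4}e^{2\sqrt m\,\xi}\,v^2\,(m+\Gamma^2+m^2\xi^2).
\end{align*}
The expression in braces is $U+\frac{n-1}{n-2}P\le\frac{n-1}{n-2}\Lag$. By (\ref{e:v}), the second line has integral at most $Cm^{-1/4}\Lag$ over $\xi\le0$. Multiplying by $e^{(2n-4)\xi}$ and integrating, we get
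\[ \mathbf e(S)\le\Big(\frac{n-1}{2n(n-2)}+o(1)\Big)\Lag(S). \]
Finally $2n(n-2)/(n-1)\ge2n-3$ for $n\ge3$, which proves the lemma. Q.e.d.

\medskip
We have $\dot{\mathbf e}=\Lag-(2n-4)\mathbf e$ and $\mathbf e(-1)\le C_1m^{3/2}$. Let $S\le-1$ be a point where $\mathbf e(S)\le2C_1m^{3/2}$. If $\Lag(S)>m^{7/4}$, the conclusion of Lemma \ref{l:epi} holds trivially for $m$ large. So in either case $\dot{\mathbf e}(S)\ge\frac12\mathbf e(S)$. By continuity this holds for all $S\le-1$, and
\begin{equation}\label{e:decay}
\mathbf e(S)\le\mathbf e(-1)\,e^{(S+1)/2}.
\end{equation}

{\em We now fix $m$ so large that all of the above holds}. In the rest of this subsection and in the next one, constants may depend on $m$ and $\lambda$.

By (\ref{e:decay}), $\int_{S-1}^S\Lag\,ds=O(e^{S/2})$. So the oscillation of $a_j,u,v$ on $[S-1,S]$ is $O(e^{S/4})$, and $p_j$ and $uv$ are $O(e^{S/4})$ there. By continuity, $(u,v)$ tends to $(\sqrt m,0)$ or to $(0,\sqrt m)$ as $s\to-\infty$. After applying $\kappa$ near $o$ if necessary, we are in the first case.

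Integrating $\frac d{ds}(e^{-2s}x_j)=e^{-2s}(G_j-2q_j+4v^2\delta_{j0})$ from $s$ to $-1$ gives $x_j=O(e^{s/4})$. Hence the vector
\[ y=\big(x_j,\;a_j-\sqrt{m-j},\;u-\sqrt m,\;v\big) \]
is $O(e^{s/4})$. The Euler-Lagrange equations give $|\ddot y|\le C(|y|+|\dot y|)$, so $\dot y=O(e^{s/4})$ as well.

The difference $A-A_1$ is a linear combination, with coefficients $y$, of fixed ${\bf so}(V)$-valued forms pulled back from $S^{2n-1}$. With $r=e^s$ we obtain
\[ |A-A_1|=O(r^{-3/4}),\qquad |\nabla(A-A_1)|=O(r^{-7/4}). \]
Since $A_1$ is smooth at $o$, the connection $A$ is of class $W^{1,p}$ near $o$ for $n<p<8n/7$.

\subsection{The hyperplane at infinity}
Let $\lambda=m/\ell$, where $\ell\ge m^2$ is an integer. Then $A_1=d-i\ell\sin^2{\rm dist}(o,\cdot)\,\sigma$ extends across $\Sigma$ as a smooth connection in the tensor product of $V$ with a line bundle of degree $\pm\ell$. We show that $\kappa A\kappa$ extends to a Lipschitz connection in the same bundle.

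A prime denotes $d/d\tau$. Near $\Sigma$ the weight $w=e^{(2n-4)s}$ is bounded above and below, and $w'=O(\nu)$. Finiteness of $\E$ gives $a_j',u',v'\in L^2(d\tau)$, so these functions are $O(\tau^{1/2})$. By Step 2 of Proposition \ref{p:min}, each $X_j$ is of class $H^1(ds)$ up to $s_\lambda$. So it differs from its limit by $O(e^{-\tau})$.

For $f\in\{a_j,u,v\}$ let $\Gamma_f$ be the factor whose square multiplies $f^2$ in $U$. By (\ref{e:bc1})-(\ref{e:bc2}),
\[ \Gamma_{a_j},\ \Gamma_v=O(e^{-\tau}),\qquad \Gamma_u\to2(m-\ell). \]
Since $\int U\,d\tau<\infty$, it follows that $u\in L^2(d\tau)$. The Euler-Lagrange equations have the form
\begin{gather*}
G_j'=-(2n-2)\nu\,G_j+{\rm const}\cdot\partial U/\partial X_j,\\
(wf')'=wf\Big\{\Gamma_f^2+\nu\,O\Big(1+u^2+v^2+\sum a_k^2+\sum|G_k|\Big)\Big\}.
\end{gather*}

In the first equation $\partial U/\partial X_j=O(\tau e^{-\tau}+u^2)$ is integrable. Hence the $G_j$ are bounded, and $X_j'=\nu\dot X_j=O(\tau e^{-2\tau})$.

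For $f=a_j$ or $v$, the second equation gives $(wf')'=O(\tau^{3/2}e^{-2\tau})$. As $f'\in L^2$, we get $f'=O(\tau^{3/2}e^{-2\tau})$, so $f$ is bounded.

For $f=u$, it reads $u''+o(1)u'=(4(\ell-m)^2+o(1))u$. As $u$ is bounded, the maximum principle gives $u,u'=O(e^{-2\tau})$.

Repeating the first two estimates with these bounds, we arrive at
\[ X_j',\ a_j',\ v',\ u,\ u'=O(e^{-2\tau}). \]

Let $\varrho$ be the distance to $\Sigma$. The form $\kappa A\kappa-A_1$ consists of terms of three kinds.

The first kind is $i\sigma$ times the projection onto $\F_j$, with coefficient $x_j$ for $j\ge1$ and $-X_0-h$ for $j=0$. These coefficients are $O(\varrho^2)$ with gradient $O(\varrho)$, while $|\sigma|=O(\varrho^{-1})$ and $|\nabla\sigma|=O(\varrho^{-2})$.

The second kind comes from the complex linear maps $\eta^\alpha c_\alpha^*:\F_j\to\F_{j+1}$. These forms and the projections are pulled back from $\C P^{n-1}$, so they are smooth near $\Sigma$. Their coefficients $a_j-\sqrt{m-j}$ and $v-\sqrt m$ are Lipschitz.

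The third kind comes from the antilinear map $\eta^\alpha c_\alpha^*\kappa:\F_0\to\F_1$. This form is bounded and has covariant derivative $O(\varrho^{-1})$. Its coefficient $u$ is $O(\varrho^2)$ with gradient $O(\varrho)$.

So $\kappa A\kappa-A_1$ and its covariant derivative are bounded near $\Sigma$, as claimed.

\subsection{Proof of Theorem \ref{t:1} and Corollary \ref{c:1}}
Let $\lambda=0$ or $\lambda=m/\ell$. By Proposition \ref{p:min} and Lemma \ref{l:sym}, the minimizer gives a solution to (\ref{e:red}) on $Y^\circ$. By the two preceding subsections and Lemma \ref{l:reg}, it extends to a smooth solution on $Y$. We complexify the bundle, which does not affect the equation, and apply Lemma \ref{l:lift}.

We obtain a smooth pseudo Yang-Mills field in a Hermitian bundle of rank $N=\dim_\R V>n$. The bundle is trivial, since $\mathbb H_n$ is contractible and $\pi_{2n}(U(N))=0$.

If $\lambda=0$, then $0<\int_{\C^n}|F^0|^2<\infty$ and $B_r\subset\{|t|\le Cr^2\}$. This proves i).

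If $\lambda=m/\ell$, we pass from $g_\lambda$ to the Fubini-Study metric $\lambda g_\lambda$. Then $\PYM(D_\ell)$ is a constant multiple of $\lambda^{n-2}\E$, and Proposition \ref{p:min} gives the two bounds on the energy. The shell $|s|\le2$ has volume at most $C\lambda^n$ and carries energy at least $c\lambda^{n-2}$. Hence $\max\|\pi_HR^{D_\ell}\|\ge c/\lambda$. This proves ii).

For the corollary, let $D$ be the field in i), and choose $r_0$ with $\Theta_D(r_0)>0$. Let $D_k$ be the pullback of $D$ by the dilation $(z,t)\mapsto(kz,k^2t)$. It is a pseudo Yang-Mills field, and $\Theta_{D_k}(r)=\Theta_D(kr)$. So $\Theta_{D_k}(1)\le Ck^{4-2n}\to0$, while $\Theta_{D_k}(r_k)=\Theta_D(r_0)$ for $r_k=r_0/k$. The bound on the supremum follows, since $B_r$ has volume proportional to $r^{2n+2}$. Q.e.d.

\section{Subelliptic harmonic maps}

Let $n\ge2$, let $m$ be large, and let $\lambda=0$ or $\lambda=m/\ell$ with $\ell\ge m^2$. We write points of $S^{2n+1}$ as $(z,\zeta)\in\C^n\times\C$. Let $\psi_0$ be the unit vector of $V$ that is a positive multiple of $(z/|z|)^m$. On $\pi^{-1}(Y^\circ)$ set
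\[ \psi=e^{imt}\psi_0\quad\hbox{for }\mathbb H_n,\qquad
\psi=(\zeta/|\zeta|)^{\ell-m}\psi_0\quad\hbox{for }S^{2n+1}. \]
We look for maps into the unit sphere of $V\oplus\R$ of the form
\[ f=\big(\psi\sin\phi(s),\ \cos\phi(s)\big). \]
These maps are equivariant under $\mathcal G$ and the flow of $T$. The stabilizer of a point of $M$ at which $\psi=\psi_0$ fixes only the plane $\R\psi_0\oplus\R$. So the tension field of $f$ is a multiple of $\partial f/\partial\phi$, and it suffices to vary $\phi$.

The derivative of $\psi$ along the horizontal lift of the Hopf vector field of $S^{2n-1}$ is $ih\psi$. In each of the $2n-2$ unit directions of $S^{2n-1}$ orthogonal to that field, the derivative has squared norm $m$. The energy, per unit length of the fibre and with respect to $g_\lambda$, is thus a constant multiple of
\[ \E_1(\phi)=\int_{-\infty}^{s_\lambda}e^{(2n-2)s}
\Big\{\nu\dot\phi^2+\big(2(n-1)m+\nu^{-1}h^2\big)\sin^2\phi\Big\}ds . \]
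Minimize $\E_1$ under the constraints
\[ |\phi|\le\pi/4\ \hbox{ for }s\le-1,\qquad |\phi-\pi|\le\pi/4\ \hbox{ for }s\ge1 . \]
A minimizer exists by the direct method. A linear transition from $0$ to $\pi$ on $|s|\le m^{-1/2}$ shows that the minimum is at most $C\sqrt m$.

On $[-2,-1]$ we have $h^2\ge cm^2$. Hence $\int_{-2}^{-1}(\dot\phi^2+m^2\phi^2)\,ds\le C\sqrt m$, which gives $\phi(-1)^2\le Cm^{-1/2}$. Truncating $\phi$ at the levels $\pm|\phi(-1)|$ on $s\le-1$ does not increase $\E_1$. So we may assume that $|\phi|\le Cm^{-1/4}$ there. In the same way we may assume that $|\phi-\pi|\le Cm^{-1/4}$ on $s\ge1$.

For $m$ large the constraints are therefore inactive. We fix such an $m$. In the variable $\tau$,
\[ \phi''+(2n-2)\nu\,\phi'=\big(2(n-1)m\nu+h^2\big)\sin\phi\cos\phi . \]
For $s\le-1$ the right hand side is $\phi$ times a bounded function which is at least $cm^2$. Comparison with $e^{-2|\tau|}$ and small multiples of $e^{2|\tau|}$ gives $\phi,\phi'=O(e^{-2|\tau|})$ as $s\to-\infty$. If $\lambda>0$, the same holds for $\phi-\pi$ as $s\to s_\lambda$.

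At these ends $|d\psi|$ and $|d\tau|$ are $O(e^{|\tau|})$. So $f$ extends to a Lipschitz map on $M$. The exceptional set has codimension at least two, hence $f$ is a weak solution on $M$ to
\[ \Delta_bf=\|\pi_H\,df\|^2f , \]
where $\Delta_b\ge0$ is the sublaplacian. Moreover $Tf=\mathcal Af$ for a constant matrix $\mathcal A$. Thus $f$ solves the elliptic equation $(\Delta_b-T^2)f=\|\pi_H\,df\|^2f-\mathcal A^2f$, and is smooth.

The bound $\E_1\le C\sqrt m$ gives i) in Theorem \ref{t:2}. On the sphere, the energy is a constant multiple of $\lambda^{n-1}\E_1$. Also $\phi$ changes by at least $\pi/2$ across the shell $|s|\le1$, whose width is $O(\lambda^{1/2})$. This gives ii). The last statement follows by dilating the map in i), as in the proof of Corollary \ref{c:1}. Q.e.d.

\section{The second variation on the sphere}

We prove Theorem \ref{t:3} by the averaging argument of Simons, using CR automorphisms in place of conformal maps. For a unit vector $a\in\C^{n+1}$ and $z\in S^{2n+1}$, put $\zeta=\langle z,a\rangle$ and
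\[ \Phi_t(z)=\frac{(\zeta\cosh t+\sinh t)\,a+z-\zeta a}{\cosh t+\zeta\sinh t}. \]
These are CR automorphisms of the sphere, and
\[ \Phi_t^*\theta=J_t\,\theta,\qquad J_t=|\cosh t+\zeta\sinh t|^{-2}. \]
Let $D$ be a pseudo Yang-Mills field and $D^t_a=(\Phi_t^{-1})^*D$. We regard $D_a^t$ as a connection in the original bundle, by parallel transport along the flow. The Levi form scales by $J_t$ and the volume form by $J_t^{n+1}$. Therefore
\[ \PYM(D^t_a)=\frac12\int_{S^{2n+1}}J_t^{\,n-1}\,\|\pi_HR^D\|^2 . \]
The coefficient of $t^2$ in $J_t^{\,n-1}$ is
\[ (n-1)\big\{2n({\rm Re}\,\zeta)^2-1-|\zeta|^2\big\}. \]
Let $a$ run over a real orthonormal basis of $\C^{n+1}$. Then $\sum_a({\rm Re}\,\zeta)^2=1$ and $\sum_a|\zeta|^2=2$, so these coefficients add up to $-4(n-1)$. Hence
\[ \sum_a\frac{d^2}{dt^2}\{\PYM(D^t_a)\}_{t=0}=-8(n-1)\,\PYM(D). \]
If $D$ is weakly stable and $n\ge2$, it follows that $\pi_HR^D=0$. So $R^D=\theta\wedge\xi$ for a $1$-form $\xi$ with $i_T\xi=0$. The Bianchi identity, restricted to the Levi distribution, gives $d\theta\wedge\xi=0$. Since $n\ge2$, this forces $\xi=0$, and $D$ is flat. Q.e.d.

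\end{document}
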